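\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\proba}{\mathbb{P}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tv}{d_{\mathrm{TV}}}
\newcommand{\CP}{C_{\mathrm{P}}}
\newcommand{\CLS}{C_{\mathrm{LS}}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}
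\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Sharp decoupling and marginals of a spherical spin glass model\\ with correlated disorder at every temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the spherical spin glass with rotationally invariant couplings, at an arbitrary temperature, and an arbitrary block of its modes. We determine, up to absolute constants, the total variation distance between the marginal of the block and an explicit product of normal laws. We also bound the distance between the whole Gibbs measure and a measure in which the block is decoupled, and prove a matching lower bound for bounded non-degenerate spectra. For $k$ out of $N$ modes at high temperature, the two distances have exact orders $k/N$ and $\sqrt{k/N}$. Finally, we prove a logarithmic Sobolev inequality whose constant is asymptotically optimal throughout the high-temperature phase and, for the semicircle spectrum, has the optimal order $N^{2/3}$ at the critical point. These results strengthen both main theorems of Barbier and S\'aenz.
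\end{abstract}

\section{Introduction}

A basic prediction of mean-field spin glass theory is that a few coordinates of a large system at high temperature behave like independent variables with explicit laws. Recent rigorous results of this kind include \cite{MRS} for the Sherrington--Kirkpatrick model and \cite{JLT} for the mean-field Ising model. Rotationally invariant couplings, whose entries are dependent, call for other tools; see \cite{FMWW} for recent progress. The spherical model is the simplest system with such couplings, and its free energy was computed in \cite{GM}.

Barbier and S\'aenz \cite{BS} studied the Gibbs measure of this model in the eigenbasis of the couplings. Their main theorem says that, in the high-temperature phase, one coordinate decouples from the others and becomes normal. The total variation error is $O(N^{-1/2}+\sqrt{a_N})$, where $a_N$ is the mean square distance from the energy per variable to its limit, which they show to vanish. They deduce the same bound for the marginal of a fixed number of coordinates, and prove a variance inequality on a smaller range of temperatures.

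Several other results are close to this problem. For the uniform measure on the sphere, Diaconis and Freedman \cite{DF87} showed that $k$ coordinates are normal up to an error of order $k/N$. Analogues for identically distributed variables conditioned on their sum are in \cite{Zabell,DF88}. Statisticians know our Gibbs measure as the Bingham distribution, and normal limits for its projections of fixed dimension are discussed in \cite{Dryden}. Yun and Dudeja \cite[Theorem 4]{YD} approximate its matrix version in total variation in the condensed phase, using independent normal variables. For GOE couplings, there are precise moment expansions at high temperature \cite{HMP}, and the overlap is understood at low temperature \cite{LS} and at the critical point \cite{DH}. Logarithmic Sobolev inequalities for spherical models have been obtained from the Bakry--\'Emery criterion on the round sphere \cite{GJ,GGY}. For GOE couplings that criterion covers inverse temperatures $\beta<1/4$, while the transition is at $\beta=1$. For Ising spins with normal couplings, a spectral gap for all $\beta<1$ appears in the preprint \cite{OAI}.

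In this paper we give non-asymptotic estimates which hold for every spectrum, every temperature and every set of coordinates. For marginals they are two-sided with absolute constants. For decoupling they are two-sided when the spectrum is bounded and non-degenerate. We thus obtain necessary and sufficient conditions for both properties, including at and beyond the critical point. We also find the asymptotic value of the Poincar\'e and logarithmic Sobolev constants in the whole high-temperature phase, and their order under a condition which allows critical temperatures.

Our starting point is classical. The Gibbs measure is a normal law conditioned on its norm, and it can be analysed by contour integrals \cite{BK,KTJ,BL}. We normalise this law at the saddle point, as in \cite{DH}, and write marginals as ratios of densities, as in \cite{DF88}. The first new ingredient is a description, uniform over all weights, of the density of a weighted sum of $\chi^2$ variables and of its derivatives near the mean. Earlier uniform bounds concern its maximum \cite{BNU} and its value at the mean \cite{Power}. The second is that the Gibbs measure has positive Bakry--\'Emery curvature once the sphere is stretched into a suitable ellipsoid. The general idea of changing the metric before applying the criterion is developed in \cite{KM}.

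\section{Description of the model and notation}\label{sec:setting}

Let $N\geq2$ and $J=O^\top\diag(\gamma_1,\dots,\gamma_N)O$, with $O$ a Haar orthogonal matrix. The spin vector $\sigma$ lies on the sphere of radius $\sqrt N$ in $\R^N$ and has density proportional to $\exp(\theta\sigma^\top J\sigma)$. After changing signs and relabelling, we may assume that $\theta\geq0$ and $\gamma_1\geq\dots\geq\gamma_N$. These numbers are otherwise arbitrary and may depend on $N$. The vector of \emph{modes} $x=O\sigma$ has law
\[
 \nu(dx)\propto\exp\Big(\theta\sum_{i\le N}\gamma_ix_i^2\Big)dx,\qquad \|x\|^2=N.
\]
Following \cite{BS}, we also consider the probability measure $\G$ on $\R^N$ whose density with respect to the standard normal law is proportional to $\exp(\theta H_N)$, where
\[
 H_N(g):=N\sum_{i\le N}\gamma_i\frac{g_i^2}{\|g\|^2}.
\]
Under $\G$ we have $g=\varrho x$, where $x\sim\nu$ and $N\varrho^2\sim\chi^2_N$ are independent. We write $\langle\cdot\rangle$ for the corresponding mean.

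Let $\zeta>2\theta\gamma_1$ be the unique number for which
\[
 \lambda_i:=\frac1{\zeta-2\theta\gamma_i}\qquad\text{satisfy}\qquad\sum_{i\le N}\lambda_i=N.
\]
Then $\lambda_1\geq1$ and $\|\lambda\|^2\geq N$. For $\theta>0$ we define $v_N$ by $\zeta=1+2\theta v_N$. Set $\Lambda:=\diag(\lambda)$ and $\mu:=\cN(0,\Lambda)$. Comparing densities shows that $\nu$ is $\mu$ conditioned on $\|x\|^2=N$. Conditioning on a level set is always understood in the sense of the coarea formula.

For $A\subseteq[N]$, a subscript $A$ denotes the restriction of a vector or the marginal of a measure. Our results are expressed through
\[
 \eta_A^2:=\frac1N\sum_{i\in A}(1+\lambda_i^2),\qquad
 r_A:=\frac{\|\lambda_A\|^2}{\|\lambda\|^2},\qquad
 \kappa:=\frac{\sum_i\lambda_i^3}{\|\lambda\|^3},\qquad
 \delta:=\frac{\lambda_1^2}{\|\lambda\|^2}.
\]
Note that $r_A\leq\eta_A^2$ and $\kappa\leq\sqrt\delta\leq1$.

The next hypothesis is the setting of \cite{BS}. We use it only in applications.

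\begin{hypothesis}[High-temperature phase]\label{hyp}
The eigenvalues stay in a fixed compact interval with right endpoint $\tilde\gamma$, and their empirical measure converges to a law $\rho$. The number $\theta>0$ is fixed and $2\theta<\lim_{y\downarrow\tilde\gamma}S_\rho(y)$, where $S_\rho(y):=\int(y-\gamma)^{-1}\rho(d\gamma)$.
\end{hypothesis}

In this case define $v$ by $S_\rho(v+1/(2\theta))=2\theta$ and $v+1/(2\theta)>\tilde\gamma$. The number $v_N$ solves the same equation for the empirical measure, so $v_N\to v$ by monotonicity. The $\lambda_i$ are therefore bounded above and below, and for $|A|=k$ we get
\begin{equation}\label{eq:high}
 \eta_A^2\asymp r_A\asymp k/N,\qquad\kappa^2\asymp\delta\asymp1/N.
\end{equation}

The letters $c,C$ denote positive absolute constants, unless another dependence is indicated. We write $\|\cdot\|_F$ for the Frobenius norm and $\tv(P,Q):=\sup_E|P(E)-Q(E)|$. We use three standard facts.
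\begin{itemize}
\item[(F1)] On polynomials of degree at most four in independent normal variables, the $L^p$ norms with $1\le p\le4$ are equivalent up to absolute constants \cite[Chapter 5]{Janson}.
\item[(F2)] $\tv(\cN(a,\Sigma),\cN(0,I))\leq C(\|a\|+\|\Sigma-I\|_F)$, by Pinsker's inequality.
\item[(F3)] $\tv(\chi^2_n,\cN(n,2n))\leq C/\sqrt n$ \cite{SM}.
\end{itemize}

\section{Main results and applications}\label{sec:main}

We begin by defining the decoupled measure. Let $A\subset[N]$ have $k$ elements, with $1\leq k<N$. Put $B:=[N]\setminus A$ and $N_B:=\sum_{i\in B}\lambda_i$. For $t\in\R$, let $\pi_t$ be the law on the unit sphere of $\R^B$ given by
\[
 \pi_t(d\omega)\propto e^{tV(\omega)}d\omega,\qquad V(\omega):=\theta\sum_{i\in B}\gamma_i\omega_i^2.
\]
Let $\G^{(A)}$ be the law under which $g_A\sim\mu_A$ and $g_B=\sqrt{N_B/(N-k)}\,R\,\omega$, where $R^2\sim\chi^2_{N-k}$, $\omega\sim\pi_{N_B}$ and $g_A$ are independent. Thus $g_B$ is a rescaled copy of the model with $N-k$ coordinates. To allow any other law on $B$, we also set
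\[
 \cD(A):=\inf_Q\tv(\G,\mu_A\otimes Q),
\]
where $Q$ ranges over the probability measures on $\R^B$.

\begin{theorem}[Decoupling at every temperature]\label{thm:dec}
For all $N$, $\theta$, $\gamma$ and $A$ as above,
\[
 \cD(A)\leq\tv(\G,\G^{(A)})\leq C\eta_A.
\]
Conversely, suppose that for some $K\geq1$, with $\bar\gamma:=N^{-1}\sum_i\gamma_i$,
\begin{equation}\label{eq:nondeg}
 \theta(\gamma_1-\gamma_N)\leq K\qquad\text{and}\qquad\frac{\theta^2}N\sum_{i\le N}(\gamma_i-\bar\gamma)^2\geq\frac1K.
\end{equation}
Then $\cD(A)\geq c(K)\min(1,\eta_A)$ for all $N\geq N_0(K)$ and all such $A$.
\end{theorem}

Some non-degeneracy is needed in the lower bound, because $\G$ is a product measure when all eigenvalues coincide. The next theorem needs no such condition.

\begin{theorem}[Marginals at every temperature]\label{thm:marg}
For all $N$, $\theta$, $\gamma$ and every non-empty $A\subseteq[N]$,
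\begin{equation}\label{eq:marg}
 c\,\big(r_A+\kappa\sqrt{r_A}\big)\leq\tv(\nu_A,\mu_A)\leq C\,\big(r_A+\kappa\sqrt{r_A}\big).
\end{equation}
Moreover, $\tv(\G_A,\mu_A)\leq\tv(\nu_A,\mu_A)+C|A|/N$. Finally, the images of $\nu$ and $\mu$ under any linear map of rank $k$ are at distance at most $Ck\delta$.
\end{theorem}

Hence $\tv(\nu_A,\mu_A)\to0$ if and only if $r_A\to0$. Under \eqref{eq:nondeg}, $\cD(A)\to0$ if and only if $\eta_A\to0$.

\begin{remark}[Comparison in the high-temperature phase]\label{rem:compare}
Assume Hypothesis \ref{hyp}, with $\rho$ not a Dirac mass. By \eqref{eq:high}, for large $N$ and uniformly in $A$,
\[
 \cD(A)\asymp\sqrt{k/N},\qquad\tv(\nu_A,\mu_A)\asymp k/N,\qquad\tv(\G_A,\mu_A)=O(k/N).
\]
The variances used in \cite{BS} are obtained by replacing $v_N$ with $v$. By (F2), this moves $\mu_A$ by $O(\sqrt k\,|v_N-v|)$. Lemma \ref{lem:energy} shows that $a_N:=\langle(H_N/N-v)^2\rangle$ satisfies $\sqrt{a_N}=|v_N-v|+O(N^{-1/2})$. The decoupling theorem of \cite{BS} follows from the case $k=1$ of Theorem \ref{thm:dec}, as explained in Section \ref{sec:proofdec}. Its term $N^{-1/2}$ is of the right order for decoupling, but for marginals it improves to $N^{-1}$.
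\end{remark}

Since we can treat general linear images, we also obtain a result for the original spins with the disorder held fixed.

\begin{corollary}[Marginals of the spins]\label{cor:spins}
Let $\nu^O_k$ be the law of $(\sigma_1,\dots,\sigma_k)$ given $O$. For all $N$, $\theta$, $\gamma$ and $k\le N$,
\[
 \E_O\,\tv\big(\nu^O_k,\cN(0,I_k)\big)\leq Ck\|\lambda\|/N.
\]
\end{corollary}

Our last theorem concerns concentration. Let $\CP$ and $\CLS$ be the smallest constants such that
\[
 \Var_\nu f\leq\CP\int\|\nabla f\|^2d\nu,\qquad\Ent_\nu f^2\leq2\CLS\int\|\nabla f\|^2d\nu
\]
for all Lipschitz functions $f$ on the sphere, where $\nabla$ is the spherical gradient.

\begin{theorem}[Logarithmic Sobolev inequality]\label{thm:lsi}
For all $N$, $\theta$ and $\gamma$ we have $\max(c,1-C\delta)\lambda_1\leq\CP\leq\CLS$. In the other direction:
\begin{itemize}
\item[(i)] if $\delta\leq1/12$, then $\CLS\leq\lambda_1/(1-6\delta)$;
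\item[(ii)] if $r_{\{4,\dots,N\}}\geq\varepsilon>0$, then $\CLS\leq C(\varepsilon)\lambda_1$.
\end{itemize}
In addition, $\Var_\G f\leq\max(1,\CP)\langle\|\nabla f\|^2\rangle$ for every Lipschitz $f:\R^N\to\R$.
\end{theorem}

Under Hypothesis \ref{hyp}, both constants therefore equal $\lambda_1(1+O(1/N))$.

\paragraph{Application to sample means.}
Assume Hypothesis \ref{hyp} and let $f:\R\to\R$ be $1$-Lipschitz, with $f(0)=0$. By Theorem \ref{thm:lsi}, the variance of $N^{-1}\sum_if(g_i)$ is $O(1/N)$, and $\langle g_i^2\rangle=O(1)$. Theorem \ref{thm:marg} and the Cauchy--Schwarz inequality then give $\langle f(g_i)\rangle-\int f\,d\mu_{\{i\}}=O(N^{-1/2})$, uniformly in $i$. Therefore
\[
 \Big\langle\Big(\frac1N\sum_{i\le N}f(g_i)-\frac1N\sum_{i\le N}\int f\,d\mu_{\{i\}}\Big)^2\Big\rangle=O(1/N)
\]
in the whole high-temperature phase. The variance bound in \cite{BS} is $O(N^{-2/3})$, for eigenvalues in $[0,\tilde\gamma]$ and $2(9+\sqrt{17})\tilde\gamma\theta<1$.

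\paragraph{Application to the three phases.}
Let $\rho$ be the semicircle law on $[-2,2]$, and define $\gamma_i$ by $\rho([\gamma_i,2])=(i-1)/N$. Then $2-\gamma_i\asymp((i-1)/N)^{2/3}$. Fix $\beta:=2\theta>0$. For $\beta<1$, Hypothesis \ref{hyp} holds and $\zeta\to1+\beta^2$. For $\beta\geq1$, write $\zeta=\beta(2+u)$, where $0<u\leq1$ because $\lambda_1\geq1$. Comparing the terms $i\geq2$ of $\sum_i\lambda_i=N$ with an integral gives
\[
 0\leq\frac1{Nu}-\beta+S_\rho(2+u)\leq CN^{-1/3}.
\]
Since $1-S_\rho(2+u)\asymp\sqrt u$, we find $\lambda_1\asymp N^{2/3}$ if $\beta=1$ and $\lambda_1\asymp N$ if $\beta>1$. In both cases $\lambda_i\asymp(N/i)^{2/3}$ for $i\geq2$, so $\|\lambda\|\asymp\lambda_1$ and $\kappa\asymp1$. Our theorems give the following exact orders, where $2\leq j\leq N/2$.
\begin{center}
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|c|c|c}
 & $\beta<1$ & $\beta=1$ & $\beta>1$\\ \hline
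$\tv(\nu_A,\mu_A)$ for $k$ indices above $N/2$ & $k/N$ & $\sqrt k\,N^{-2/3}$ & $\sqrt k/N$\\
$\tv(\nu_A,\mu_A)$ for $A=\{j,\dots,N\}$ & $1$ & $j^{-1/6}$ & $N^{-1/3}j^{-1/6}$\\
$\cD(\{j\})$ & $N^{-1/2}$ & $\min(1,N^{1/6}j^{-2/3})$ & $\min(1,N^{1/6}j^{-2/3})$
\end{tabular}
\end{center}
In particular, for $\beta\geq1$ the $j$-th coordinate decouples if and only if $j\gg N^{1/4}$. The constants $\CP$ and $\CLS$ converge to $(1-\beta)^{-2}$ for $\beta<1$ and have order $N^{2/3}$ for $\beta=1$. Theorem \ref{thm:lsi} does not determine their order for $\beta>1$. By Corollary \ref{cor:spins}, $k$ spins are asymptotically independent and standard normal when $k\ll N^{1/2}$ and $\beta<1$, and when $k\ll N^{1/3}$ and $\beta=1$.

\section{Technical results}\label{sec:technical}

Let $\xi$ be a standard normal vector. For a non-zero vector $m$ with non-negative entries and a real vector $b$ of the same length, let $p_{m,b}$ be the density of
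\[
 Y_{m,b}:=\sum_im_i(\xi_i^2-1)+2\sum_ib_i\xi_i.
\]
We omit $b$ when it is zero, and call $m$ \emph{admissible} if $1/2\leq\|m\|^2\leq1$. Set
\[
 \ell:=\lambda/\|\lambda\|,\qquad L:=\diag(\ell),\qquad z:=\Lambda^{-1/2}x.
\]
Under $\nu$, the vector $z$ has the law of $\xi$ conditioned on $Y_\ell=0$.

\subsection{Uniform estimates for quadratic forms}

\begin{lemma}[Regularity of the density]\label{lem:reg}
Let $m$ be admissible and $y\geq-1/4$.
\begin{itemize}
\item[(i)] $|p_m^{(j)}(y)|\leq C$ for $0\le j\leq3$. If $y>0$, then $p_m(y)\leq C/y$; by scaling, this last bound holds for every non-zero $m$.
\item[(ii)] $|p_{m,b}(y)-p_m(y)|\leq C\|b\|^2$.
\item[(iii)] If $m'$ is admissible and $m_i'\leq m_i$ for all $i$, then $|p_m(0)-p_{m'}(0)|\leq C(\|m\|^2-\|m'\|^2)$.
\end{itemize}
\end{lemma}

\begin{proof}
For $\re w<1/2$ we have $\E e^{wY_{m,b}}=e^{\Phi_m(w)+\Theta(w)}$, where
\[
 \Phi_m(w):=-\sum_i\Big(\frac12\log(1-2m_iw)+m_iw\Big),\qquad\Theta(w):=\sum_i\frac{2b_i^2w^2}{1-2m_iw}.
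\]
Both functions are analytic outside $[1/2,\infty)$. In the sectors $\pi/3\leq|\arg w|\leq\pi/2$ we have $|1-2m_iw|\geq\sqrt3/2$, so $|\Theta|\leq C\|b\|^2|w|^2$. We also have $\re\Theta\leq0$ there, because
\[
 \re\big(w^2(1-2m_i\bar w)\big)=\re (w^2)-2m_i|w|^2\re w\leq0.
\]

Let $\cC$ be the union of the rays $\arg w=\pm\pi/3$, oriented upwards. On $\cC$,
\[
 \re\Phi_m(w)=-\frac14\sum_i\psi(2m_i|w|),\qquad\psi(t):=t+\log(1-t+t^2).
\]
We have $\psi(0)=0$ and $\psi'(t)=(t+t^2)/(1-t+t^2)\geq\min(t,1)$. Since $m_i\leq1$, it follows that
\[
 \psi(2m_i|w|)\geq2m_i^2\int_0^{|w|}\min(2t,1)\,dt\geq2m_i^2(|w|-1/4).
\]
Summing over $i$ gives
\begin{equation}\label{eq:decay}
 |e^{\Phi_m(w)}|\leq2e^{-|w|/4},\qquad w\in\cC.
\end{equation}

For $-\sum_im_i<y<y'$, L\'evy's inversion formula reads
\[
 \proba(y<Y_{m,b}\leq y')=\lim_{R\to\infty}\frac1{2\pi\ii}\int_{-\ii R}^{\ii R}e^{\Phi_m(w)+\Theta(w)}\,\frac{e^{-wy}-e^{-wy'}}w\,dw.
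\]
In the two sectors the integrand is bounded by $2|w|^{-1}\prod_i|1-2m_iw|^{-1/2}$, which is $O(|w|^{-3/2})$ for fixed $m$. We may therefore move the contour to $\cC$. As $\sum_im_i\geq\|m\|>1/4$, differentiation gives
\begin{equation}\label{eq:inv}
 p_{m,b}(y)=\frac1{2\pi\ii}\int_\cC e^{\Phi_m(w)+\Theta(w)-wy}\,dw,\qquad y\geq-1/4.
\end{equation}
On $\cC$ we have $|e^{-wy}|=e^{-y|w|/2}\leq e^{|w|/8}$, so (i) follows from \eqref{eq:decay}. For (ii), use also $|e^\Theta-1|\leq|\Theta|$. For (iii), note that $\partial_{m_i}\Phi_m=2m_iw^2/(1-2m_iw)$. Hence $|\Phi_m-\Phi_{m'}|\leq C|w|^2(\|m\|^2-\|m'\|^2)$ on $\cC$, and we conclude with $|e^a-e^{a'}|\leq|a-a'|\max(|e^a|,|e^{a'}|)$.
\end{proof}

\begin{lemma}[The density at the mean]\label{lem:mean}
Let $m$ be admissible and $\kappa_m:=\sum_im_i^3$. Then
\[
 p_m(0)\geq c,\qquad c\kappa_m\leq-p_m'(0)\leq C\kappa_m,\qquad|p_m'(0)|+|p_m''(0)|\geq c.
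\]
\end{lemma}

\begin{proof}
Write $\Phi=\Phi_m$ and $p=p_m$. We have
\[
 \Phi'(w)=2\|m\|^2w+\sum_i\frac{4m_i^3w^2}{1-2m_iw},
\]
and the last sum is bounded by $C\kappa_m|w|^2$ on $\cC$. Insert this in the identities $\int_\cC\Phi'e^\Phi dw=0$ and $\int_\cC(1+w\Phi')e^\Phi dw=0$. By \eqref{eq:decay} and \eqref{eq:inv}, we obtain
\[
 |p'(0)|\leq C\kappa_m,\qquad\big|p(0)+2\|m\|^2p''(0)\big|\leq C\kappa_m.
\]
It is thus enough to prove that $p(0)\geq c$ and $-p'(0)\geq c\kappa_m$. We do so on the path of steepest descent.

Let $n$ be the number of non-zero entries of $m$, and $s:=\sum_im_i$. For $w=u+\ii t$ with $t>0$,
\[
 \im\Phi'(w)=\sum_i\frac{2m_i^2t}{|1-2m_iw|^2}>0.
\]
So $u\mapsto\im\Phi(u+\ii t)$ is strictly increasing. It is negative at $u=0$ and tends to $n\pi/2-st$ as $u\to\infty$. Hence it has a zero exactly when $t<t_*:=n\pi/(2s)$. This zero $u(t)$ is positive and smooth in $t$, and tends to infinity as $t\uparrow t_*$. The function $F(t):=-\Phi(u(t)+\ii t)$ is real. Differentiating the equation $\im\Phi=0$ gives $u'=-\re\Phi'/\im\Phi'$, and so
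\[
 F'=|\Phi'|^2/\im\Phi'\geq\im\Phi'>0.
\]

For $|w|\leq1/4$ we have $\Phi(w)=\|m\|^2w^2+\frac43\kappa_mw^3+O(\kappa_m|w|^4)$, with an absolute constant. For $a\in\{1/2,2\}$ and small $t$ this yields
\[
 \im\Phi(a\kappa_mt^2+\ii t)=\kappa_mt^3\big(2a\|m\|^2-4/3+O(t)\big).
\]
This is negative for $a=1/2$ and positive for $a=2$. There is therefore an absolute $t_0\in(0,t_*)$ such that, for $0<t\leq t_0$,
\begin{equation}\label{eq:local}
 \kappa_mt^2/2\leq u(t)\leq2\kappa_mt^2,\qquad F(t)\leq1,\qquad F'(t)\geq ct.
\end{equation}

When $\re w$ is large, $|e^{\Phi(w)}|\leq e^{-s\re w}$. We can thus deform the upper ray of $\cC$ to the curve $u(t)+\ii t$, and the lower ray to its conjugate. Since $\im(w\,dw)=d(tu)$, an integration by parts gives
\[
 p(0)=\frac1\pi\int_0^{t_*}e^{-F}dt,\qquad
 -p'(0)=\frac1\pi\int_0^{t_*}e^{-F}d(tu)=\frac1\pi\int_0^{t_*}t\,u\,F'e^{-F}dt.
\]
The first and last integrands are positive. Restricting to $(0,t_0)$ and using \eqref{eq:local} proves both lower bounds.
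\end{proof}

\subsection{Moments and projections of the Gibbs measure}

\begin{lemma}[Energy and top mode]\label{lem:energy}
For all $N$, $\theta$ and $\gamma$,
\[
 \big\langle(\|z\|^2-N)^2\big\rangle\leq CN\qquad\text{and}\qquad\langle z_1^2\rangle\geq\max(c,1-C\delta).
\]
In particular, $\theta^2\langle(H_N-Nv_N)^2\rangle\leq CN$ for $\theta>0$.
\end{lemma}

\begin{proof}
The finite measure $\E[(\|\xi\|^2-N)^2;\,Y_\ell\in\cdot\,]$ has density $p_\ell(0)\langle(\|z\|^2-N)^2\rangle$ at zero. Its Laplace transform is
\[
 e^{\Phi_\ell(w)}\bigg[\Big(\sum_i\frac{2\ell_iw}{1-2\ell_iw}\Big)^2+\sum_i\frac2{(1-2\ell_iw)^2}\bigg].
\]
For fixed $N$ the bracket is bounded in the sectors used above, so the derivation of \eqref{eq:inv} applies. As $(\sum_i\ell_i)^2\leq N$, the bracket is bounded by $CN(1+|w|^2)$ on $\cC$. The first claim follows from \eqref{eq:decay} and $p_\ell(0)\geq c$. The last one follows from the identity $\|z\|^2-N=2\theta(Nv_N-H_N)$.

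Next, $\E[\xi_1^2;\,Y_\ell\in\cdot\,]$ has Laplace transform $e^{\Phi_\ell(w)}/(1-2\ell_1w)$. It is thus the law of $Y_\ell+2\ell_1\tau$, with $\tau$ an independent standard exponential variable. Hence $\langle z_1^2\rangle=\E\,p_\ell(-2\ell_1\tau)/p_\ell(0)$. Since $p_\ell'(0)\leq0$, Lemmas \ref{lem:reg} and \ref{lem:mean} give $p_\ell(-y)\geq p_\ell(0)(1-Cy^2)_+$ for $0\le y\le1/4$, and then for all $y\geq0$ if $C\ge16$. As $\ell_1^2=\delta\leq1$, we get $\langle z_1^2\rangle\geq\E(1-C\delta\tau^2)_+$, which proves the second claim.
\end{proof}

\begin{proposition}[Projections]\label{prop:proj}
Let $\Pi$ be an orthogonal projection of $\R^N$. Set $r:=\|L\Pi\|_F^2$ and $q:=\|\Pi L\Pi\|_F^2\leq r$. Then the law of $\Pi z$ under $\nu$ and the law of $\Pi\xi$ are at distance at most $C(r+\kappa\sqrt q)$.
\end{proposition}

\begin{proof}
We may assume that $r\leq1/4$. Let $\Pi^\perp:=I-\Pi$, and let $m_1\geq\dots\geq m_N$ be the eigenvalues of $\Pi^\perp L\Pi^\perp$. By interlacing, $0\le m_i\leq\ell_i$. Also $1-\|m\|^2=q+2\|\Pi^\perp L\Pi\|_F^2\leq2r$, so $m$ is admissible. Define
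\[
 T:=\xi^\top\Pi L\Pi\xi-\tr(\Pi L\Pi),\qquad b:=\Pi^\perp L\Pi\xi.
\]
These are functions of $\Pi\xi$, with $\E T^2=2q$ and $\E\|b\|^2\leq r$. Given $\Pi\xi$, the variable $Y_\ell-T$ has density $p_{m,b}$, where $b$ is written in an eigenbasis of $\Pi^\perp L\Pi^\perp$. By Bayes' formula, the law of $\Pi z$ has density
\begin{equation}\label{eq:ratio}
 \varphi:=p_{m,b}(-T)/p_\ell(0)
\end{equation}
with respect to that of $\Pi\xi$. On $\{T\leq1/4\}$, Lemmas \ref{lem:reg} and \ref{lem:mean} and Taylor's formula give
\begin{align*}
 p_\ell(0)|\varphi-1|&\leq|p_{m,b}(-T)-p_m(-T)|+|p_m(-T)-p_m(0)|+|p_m(0)-p_\ell(0)|\\
 &\leq C\big(\|b\|^2+\kappa|T|+T^2+r\big).
\end{align*}
The distance to be estimated equals $\E(1-\varphi)_+$. It is therefore at most $\proba(T>1/4)+C(r+\kappa\sqrt q)$, and $\proba(T>1/4)\leq32q$.
\end{proof}

\subsection{Anti-concentration of the energy}

\begin{lemma}[Lower bound on fluctuations]\label{lem:anti}
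Assume \eqref{eq:nondeg} and $|A|\leq N/(2K^3)$. There is $c=c(K)>0$ such that $\pi_t(|V-a|\geq c/\sqrt N)\geq c$ for all $t\in[0,N]$ and $a\in\R$.
\end{lemma}

\begin{proof}
In this proof constants depend on $K$, and $\E$ is the mean under $\pi_t$. Let $n:=|B|$. After subtracting a constant, $V=\omega^\top\Gamma\omega$ with $\Gamma$ diagonal, $\tr\Gamma=0$ and $\|\Gamma\|\leq K$. By \eqref{eq:nondeg}, $\tr\Gamma^2\geq N/K-|A|K^2\geq N/(2K)$.

On the unit sphere, set $W:=\|\nabla V\|^2=4(\omega^\top\Gamma^2\omega-V^2)\leq4K^2$. The formula $\Delta(\omega^\top M\omega)=2\tr M-2n\,\omega^\top M\omega$ gives
\[
 \Delta V=-2nV,\qquad\Delta W=8\tr\Gamma^2-(2n+8)W+8nV^2.
\]
The Hessian of $V$ has norm at most $4K$, so $|\nabla V\cdot\nabla W|\leq8KW$. The operator $\cL:=\Delta+t\nabla V\cdot\nabla$ is symmetric for $\pi_t$. From $0=\E\cL W\geq8\tr\Gamma^2-CN\,\E W$ we get $\E W\geq c$. Since $\cL V=-2nV+tW$, we also have
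\[
 \E(\cL V)^2=-\E[\nabla V\cdot\nabla\cL V]\leq CN.
\]
For $h>0$, let $\phi$ be the truncation of $V-a$ to $[-h,h]$. Integration by parts gives
\[
 \E[W;\,|V-a|<h]=-\E[\phi\,\cL V]\leq Ch\sqrt N.
\]
If $h$ is a small enough multiple of $N^{-1/2}$, the right-hand side is at most $\E W/2$. Then $4K^2\pi_t(|V-a|\geq h)\geq\E W/2$, as required.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:dec} using a block cavity argument}\label{sec:proofdec}

Write $\eta=\eta_A$, $N_A:=N-N_B$, $t:=\|x_B\|^2=N-\|x_A\|^2$ and $\omega:=g_B/\|g_B\|$. Under $\G$, the conditional law of $\omega$ given $(x_A,\varrho)$ is $\pi_t$, and
\begin{equation}\label{eq:rep}
 g_A=\varrho x_A,\qquad g_B=\big(N\varrho^2-\|g_A\|^2\big)_+^{1/2}\,\omega.
\end{equation}
Let $X\sim\mu_A$ be independent of $\varrho$, and $T:=\|X\|^2-N_A$. Then $\E T=0$ and $\E T^2=2\|\lambda_A\|^2\leq2\eta^2N$.

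\paragraph{Upper bound.}
We may assume that $\eta\leq1/2$. Then $k\leq\eta^2N\le N/4$ and $N_A\leq\eta^2N/2\leq N/8$. For $u>0$, apply Lemma \ref{lem:energy} to the coordinates in $B$, with $\theta u/(N-k)$ in place of $\theta$. It gives $\Var_{\pi_u}(uV)\leq CN$. Since $\partial_u\pi_u(E)=\Cov_{\pi_u}(\mathbf 1_E,V)$, we obtain
\begin{equation}\label{eq:pit}
 \tv(\pi_u,\pi_{u'})\leq C|u-u'|/\sqrt N,\qquad u,u'\geq N/2.
\end{equation}
We now make three replacements in \eqref{eq:rep}, and bound the cost of each in total variation.

First, replace the law of $(x_A,\omega)$ with $\mu_A\otimes\pi_{N_B}$. By Proposition \ref{prop:proj} and \eqref{eq:pit}, this costs at most
\[
 \tv(\nu_A,\mu_A)+\E\,\tv(\pi_{N_B-T},\pi_{N_B})\leq C\sqrt{r_A}+\proba(|T|>N/4)+\frac{C\,\E|T|}{\sqrt N}\leq C\eta.
\]

Second, given $(\varrho,\omega)$, replace $g_A=\varrho X$ with $g_A=X$ in both parts of \eqref{eq:rep}. By (F2), this costs at most $C\sqrt k\,\E|\varrho^2-1|\leq C\sqrt{k/N}\leq C\eta$.

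Third, given $(X,\omega)$, replace $N\varrho^2-\|X\|^2$ with $N_BR^2/(N-k)$, where $R^2\sim\chi^2_{N-k}$ is independent. By (F3), these variables are within $C/\sqrt N$ of
\[
 \cN(N_B-T,\,2N)\qquad\text{and}\qquad\cN\big(N_B,\,2N_B^2/(N-k)\big),
\]
respectively. The ratio of the variances is $1+O(\eta^2)$. By (F2), the cost is at most $C(1+\E|T|)/\sqrt N+C\eta^2\leq C\eta$. The resulting law is $\G^{(A)}$, which proves the upper bound.

For $A=\{d\}$, the decoupled measure of \cite{BS} is obtained from $\G^{(A)}$ by replacing $\pi_{N_B}$ with $\pi_N$, the factor $N_B/(N-1)$ with $1$, and $v_N$ with $v$ in $\lambda_d$. Under Hypothesis \ref{hyp}, this costs $O(N^{-1/2}+|v_N-v|)$ by \eqref{eq:pit}, (F2) and (F3). This justifies the claim in Remark \ref{rem:compare}.

\paragraph{Lower bound.}
We show that the norm of $g_A$ is correlated with the direction of $g_B$. Since $\mu$ is a product measure, $\cD(A')\leq\cD(A)$ whenever $A'\subseteq A$. Also $\eta_{A'}^2\geq|A'|/N$. For $N\geq N_0(K)$ we may thus assume that $k\leq\varepsilon N$, where $\varepsilon=\varepsilon(K)\leq1/(2K^3)$ is chosen below. Put $s:=\|\lambda_A\|$. Since $1/\lambda_i\leq1/\lambda_1+2K\leq1+2K$, we have $\eta\leq C(K)s/\sqrt N$.

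By (F1), $\E T_+=\E T_-\geq cs$. The Paley--Zygmund inequality then gives an absolute $c_0\in(0,1/4]$ such that $\proba(\pm T>3c_0s)\geq4c_0$ for both signs. If $\cD(A)\geq c_0$ there is nothing to prove. Otherwise $\tv(\G_A,\mu_A)<c_0$. Setting
\[
 Y:=\|x_A\|^2/N_A,\qquad\alpha:=c_0s/N_A\in[c_0/\sqrt k,\,c_0],
\]
we deduce that each of the events $\{\varrho^2Y>1+3\alpha\}$ and $\{\varrho^2Y<1-3\alpha\}$ has probability at least $3c_0$ under $\G$. Choose $\varepsilon\leq c_0^3/8$. Then
\begin{equation}\label{eq:radial}
 \G(|\varrho^2-1|>\alpha/2)\leq8/(N\alpha^2)\leq c_0.
\end{equation}
It follows that $\{Y\geq1+\alpha\}$ and $\{Y\leq1-\alpha\}$ each have probability at least $2c_0$. These are the events $\{t\leq t_1\}$ and $\{t\geq t_2\}$, where $t_1:=N_B-c_0s$ and $t_2:=N_B+c_0s$. In particular, $t_1\in[0,N]$.

The function $F_1(t):=\G(\|g_A\|^2\leq N_A\mid t)$ is non-decreasing. By \eqref{eq:radial}, it is at most $c_0$ for $t\leq t_1$ and at least $1-c_0$ for $t\geq t_2$. Next, write $d\pi_{t_2}/d\pi_{t_1}=e^{2c_0s(V-a)}$ with $a\in\R$. The function $F_2(t):=\pi_t(V>a)$ is also non-decreasing, as its derivative is $\Cov_{\pi_t}(\mathbf 1_{V>a},V)$. By Lemma \ref{lem:anti},
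\[
 F_2(t_2)-F_2(t_1)=\frac12\int\big|e^{2c_0s(V-a)}-1\big|\,d\pi_{t_1}\geq c(K)\min(1,s/\sqrt N).
\]
The events $\{\|g_A\|^2\leq N_A\}$ and $\{V(\omega)>a\}$ are independent given $t$. With $t'$ an independent copy of $t$, their covariance under $\G$ is therefore
\[
 \frac12\E\big[(F_1(t)-F_1(t'))(F_2(t)-F_2(t'))\big]\geq4c_0^2(1-2c_0)\big(F_2(t_2)-F_2(t_1)\big).
\]
Under any measure $\mu_A\otimes Q$ their covariance is zero. The two covariances differ by at most $3\tv(\G,\mu_A\otimes Q)$, which completes the proof.\qed

\subsection{Proof of Theorem \ref{thm:marg} by expansion of the density}

\paragraph{Upper bounds.}
The upper bound in \eqref{eq:marg} is Proposition \ref{prop:proj} for the coordinate projection on $A$, for which $q=r=r_A$. If $P$ has rank $k$, then $Px$ is a function of $\Pi z$, where $\Pi$ projects on the range of $\Lambda^{1/2}P^\top$. In this case $q\leq r\leq k\delta$, so $r+\kappa\sqrt q\leq2k\delta$.

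For the marginal of $g$, observe that $g_A=\varrho x_A$ is within $\tv(\nu_A,\mu_A)$ of $\varrho(\Lambda^{1/2}\xi)_A$. Let $u$ be uniform on the sphere of radius $\sqrt N$ and independent of $\varrho$. By the upper bound for $\theta=0$, replacing $\xi_A$ with $u_A$ costs at most $C|A|/N$. Since $\varrho u$ is standard normal, $\varrho(\Lambda^{1/2}u)_A$ has law $\mu_A$.

\paragraph{Lower bound for small $r_A$.}
Let $r=r_A\leq1/4$. In \eqref{eq:ratio} we now have $b=0$, $m=\ell_{A^c}$ and $T=\sum_{i\in A}\ell_i(\xi_i^2-1)$. Let $P(T)=a_0+a_1T+a_2T^2$ be the second-order Taylor polynomial of $p_m(-T)-p_\ell(0)$ at zero. By Lemma \ref{lem:reg}, its coefficients are bounded and
\[
 |p_m(-T)-p_\ell(0)|\geq|P(T)|-C|T|^3.
\]
Indeed, this is Taylor's formula for $|T|\leq1/4$, and for $|T|>1/4$ the right-hand side is negative if $C$ is large. Since $p_\ell(0)\le C$, (F1) gives
\[
 \tv(\nu_A,\mu_A)=\tfrac12\E|\varphi-1|\geq c\|P(T)\|_{L^2}-Cr^{3/2}.
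\]
Let $h_j$ be the monic Hermite polynomials. The projection of $T^2$ on the fourth Wiener chaos is
\[
 \sum_{i\ne j\in A}\ell_i\ell_jh_2(\xi_i)h_2(\xi_j)+\sum_{i\in A}\ell_i^2h_4(\xi_i),
\]
whose squared norm is at least $8r^2$. Thus $\|P(T)\|_{L^2}\geq|a_2|r$. The triangle inequality for standard deviations also gives $\|P(T)\|_{L^2}\geq|a_1|\sqrt r-C|a_2|r$. Combining these bounds with Lemma \ref{lem:mean}, we get
\[
 \|P(T)\|_{L^2}\geq c\big(|a_1|\sqrt r+|a_2|r\big)\geq c\big(\kappa_m\sqrt r+r\big).
\]
Since $\kappa\leq\kappa_m+r^{3/2}$, the lower bound in \eqref{eq:marg} follows for $r\leq r_0$, with $r_0>0$ an absolute constant.

\paragraph{Lower bound for large $r_A$.}
Suppose that $r_A>r_0$. It suffices to find a subset of $A$ for which the distance is at least an absolute constant. If $\ell_i^2\leq r_0/2$ for all $i\in A$, then some $A'\subset A$ has $r_{A'}\in[r_0/2,r_0]$, and the previous step applies.

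Otherwise, fix $i\in A$ with $\ell_i^2>r_0/2$. Let $T:=\ell_i(\xi_i^2-1)$ and $m:=\ell_{[N]\setminus\{i\}}$. On $(0,\infty)$ the density $f$ of $T$ satisfies $0\leq-f'\leq f/\ell_i$. It is therefore decreasing there, and $f(y)\leq C\,\proba(T>y)$. For $y>0$, Chebyshev's inequality gives
\[
 \nu\big(\ell_i(z_i^2-1)>y\big)=\frac1{p_\ell(0)}\int_y^\infty f(u)p_m(-u)\,du\leq Cf(y)\,\proba(Y_m<-y)\leq\frac C{y^2}\,\proba(T>y).
\]
Fix an absolute $y$ for which the last prefactor is at most $1/2$. The distance is then at least $\proba(T>y)/2\geq c$.\qed

\begin{proof}[Proof of Corollary \ref{cor:spins}]
Let $P$ consist of the first $k$ rows of $O^\top$, and put $\Sigma:=P\Lambda P^\top$. The matrix $M:=\Lambda-I$ has zero trace and $\tr M^2\leq\|\lambda\|^2$. For distinct rows $o,o'$ of $O^\top$,
\[
 \E(o^\top Mo)^2=\frac{2\tr M^2}{N(N+2)},\qquad\E(o^\top Mo')^2\leq\frac{\tr M^2}{N(N-1)}.
\]
Hence $\E\|\Sigma-I\|_F\leq Ck\|\lambda\|/N$. By (F2) and Markov's inequality, it remains to compare $\nu_k^O$ with $\cN(0,\Sigma)$ on the event $\|\Sigma-I\|_F\leq1/2$. Apply Proposition \ref{prop:proj} to $\Pi=\Lambda^{1/2}P^\top\Sigma^{-1}P\Lambda^{1/2}$. On this event, both $r$ and $\sqrt q$ are at most $\tr(\Pi L)\leq2\tr(P\Lambda^2P^\top)/\|\lambda\|$. The last quantity has mean $2k\|\lambda\|/N$.
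\end{proof}

\subsection{Proof of Theorem \ref{thm:lsi} by a change of metric}

We use two results from \cite{BGL}. The first is the Bakry--\'Emery criterion: on a compact connected Riemannian manifold, a probability measure proportional to $e^{-\Psi}d\mathrm{vol}$ with $\mathrm{Ric}+\mathrm{Hess}\,\Psi\geq1$ has logarithmic Sobolev constant at most $1$ \cite[Section 5.7]{BGL}. The second is tightening: a Poincar\'e inequality and a bound $\Ent f^2\leq a\int\|\nabla f\|^2+a'\int f^2$ together imply a logarithmic Sobolev inequality, with a constant depending only on $a$, $a'$ and the Poincar\'e constant \cite[Proposition 5.1.3]{BGL}.

\begin{lemma}[Conditioning below the mean]\label{lem:curv}
Let $M$ be positive definite and $0<s\leq\tr M-3\|M\|$. Then $\cN(0,M)$ conditioned on $\|x\|^2=s$ has logarithmic Sobolev constant at most $\|M\|$.
\end{lemma}

\begin{proof}
The vector $y=M^{-1/2}x$ lies on the ellipsoid $\{y^\top My=s\}$. By the coarea formula, its density with respect to surface measure is proportional to $e^{-\Psi}$, where $\Psi(y):=\|y\|^2/2+\log\|My\|$.

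Let $W:=\|My\|^2$, and let $n:=My/\sqrt W$ be the unit normal. The shape operator is the compression of $M/\sqrt W$ to the tangent space. For a tangent vector $u$, the Gauss equation gives
\[
 \mathrm{Ric}(u,u)=\frac{(\tr M-n^\top Mn)\,u^\top Mu-\|Mu\|^2+(u^\top Mn)^2}W.
\]
The intrinsic Hessian of $\Psi$ is its Euclidean Hessian minus $\partial_n\Psi$ times the second fundamental form. Since $\partial_n\Psi=(s+n^\top Mn)/\sqrt W$, we get
\[
 \mathrm{Hess}\,\Psi(u,u)=\|u\|^2+\frac{\|Mu\|^2-2(u^\top Mn)^2-(s+n^\top Mn)\,u^\top Mu}W.
\]
Add the two identities and use $(u^\top Mn)^2\leq(u^\top Mu)(n^\top Mn)$. This yields
\[
 (\mathrm{Ric}+\mathrm{Hess}\,\Psi)(u,u)\geq\|u\|^2+\frac{u^\top Mu}W\big(\tr M-s-3n^\top Mn\big)\geq\|u\|^2.
\]
The law of $y$ thus has logarithmic Sobolev constant at most $1$. The lemma follows because $y\mapsto M^{1/2}y$ is $\|M\|^{1/2}$-Lipschitz.
\end{proof}

The next lemma is a simple case of the perturbation theory of Aida and Shigekawa \cite{AS}. We prove it to make the dependence of the constant clear.

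\begin{lemma}[Unbounded perturbations]\label{lem:pert}
Let $\nu_0$ be a probability measure on a sphere, with a smooth positive density and logarithmic Sobolev constant at most $4$. Let $U\geq0$ be smooth, with $\int(e^{2U}+e^{8\|\nabla U\|^2})d\nu_0\leq a$. Then the probability measure $\nu_1:=Z^{-1}e^U\nu_0$ has logarithmic Sobolev constant at most $C(a)$.
\end{lemma}

\begin{proof}
Note that $1\leq Z\leq a$. Write $\cE(f):=\int\|\nabla f\|^2d\nu_1$. Suppose that $\int f^2d\nu_1=1$, and let $h:=fe^{U/2}/\sqrt Z$. By the assumption and the entropy inequality,
\[
 \Ent_{\nu_0}h^2\leq16\,\cE(f)+4\int\|\nabla U\|^2h^2d\nu_0\leq16\,\cE(f)+\tfrac12\Ent_{\nu_0}h^2+\tfrac12\log a.
\]
Since $U\geq0$, we deduce that
\begin{equation}\label{eq:defective}
 \Ent_{\nu_1}f^2\leq\Ent_{\nu_0}h^2+\log Z\leq32\,\cE(f)+2\log a.
\end{equation}

It remains to prove a Poincar\'e inequality for $\nu_1$. By splitting a function at a median, it suffices to show that $\cE(f)\geq c(a)$ whenever $f\geq0$, $\nu_1(f=0)\geq1/2$ and $\int f^2d\nu_1=1$. We may suppose that $\cE(f)\leq1$. By \eqref{eq:defective}, there is $a'=a'(a)$ with $\int_{f^2>a'}f^2d\nu_1\leq1/4$. Hence $\nu_1(f>1/2)\geq1/(2a')$. The Cauchy--Schwarz inequality gives $\nu_0(E)\geq\nu_1(E)^2/a$ for every event $E$. Therefore
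\[
 c(a)\leq\tfrac14\,\nu_0(f=0)\,\nu_0(f>1/2)\leq\Var_{\nu_0}f\leq4\int\|\nabla f\|^2d\nu_0\leq4a\,\cE(f).\qedhere
\]
\end{proof}

We now prove Theorem \ref{thm:lsi}. The inequality $\CP\leq\CLS$ is standard. The test function $x_1$ gives $\CP\geq\lambda_1\langle z_1^2\rangle$, so the lower bound follows from Lemma \ref{lem:energy}.

\paragraph{Part (i).}
Define $M=\diag(m)$ by $1/m_i=1/\lambda_i-6\delta/\lambda_1$. As $M^{-1}-\Lambda^{-1}$ is a multiple of the identity, $\cN(0,M)$ conditioned on $\|x\|^2=N$ is again $\nu$. Moreover, $\|M\|=\lambda_1/(1-6\delta)\leq2\lambda_1$ and
\[
 \tr M-N\geq\frac{6\delta}{\lambda_1}\|\lambda\|^2=6\lambda_1\geq3\|M\|.
\]
Lemma \ref{lem:curv} gives the result.

\paragraph{Part (ii).}
By (i) we may assume that $\delta>1/12$, so it suffices to prove $\CLS\leq C(\varepsilon)\|\lambda\|$. Divide $x$ by $\|\lambda\|^{1/2}$ and keep the same notation. Then $\nu$ is $\cN(0,L)$ conditioned on $\|x\|^2=s:=\sum_i\ell_i$, and we must bound its logarithmic Sobolev constant by $C(\varepsilon)$. Define
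\[
 \alpha:=\min\Big(\frac1{\ell_4},\frac{16}\varepsilon\Big)\geq2,\qquad\frac1{m_i}:=\Big(\frac1{\ell_i}-\alpha\Big)_++\frac14.
\]
All $m_i$ are at most $4$, and $m_i\geq\ell_i+(\alpha-1/4)\ell_i^2$ for $i\geq4$. If $\alpha=1/\ell_4$, then $m_1=\dots=m_4=4$, so $\sum_im_i-s\geq12$. If $\alpha=16/\varepsilon$, then $\sum_im_i-s\geq(\alpha-1/4)\varepsilon-3\geq12$. Let $\nu_0$ be $\cN(0,\diag(m))$ conditioned on $\|x\|^2=s$. In both cases, Lemma \ref{lem:curv} shows that $\nu_0$ has logarithmic Sobolev constant at most $4$.

We have $\nu\propto e^U\nu_0$, where
\[
 U:=\frac12\sum_{i\leq3}\Big(\alpha-\frac1{\ell_i}\Big)_+x_i^2.
\]
Let $I:=\{1,2,3\}$ and $T:=\sum_{i\in I}(x_i^2-\ell_i)$. Then $0\leq U\leq\alpha(T+3)/2$ and $\|\nabla U\|^2\leq2\alpha U$. By Lemma \ref{lem:reg}(i), $p_{\ell_I}\leq C$ on $[1,\infty)$. Thus, for every $u>0$,
\[
 \int_{T\geq1}e^{uT}d\nu=\frac1{p_\ell(0)}\int_1^\infty e^{uy}p_{\ell_I}(y)\,p_{\ell_{I^c}}(-y)\,dy\leq C\,\E e^{-uY_{\ell_{I^c}}}\leq Ce^{u^2}.
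\]
The last step uses $y-\frac12\log(1+2y)\leq y^2$ for $y\geq0$. Since $e^{uU}$ and $e^U$ are positively correlated under $\nu_0$, we get $\int e^{uU}d\nu_0\leq\int e^{uU}d\nu\leq C(u,\varepsilon)$. Lemma \ref{lem:pert} now applies with $a=a(\varepsilon)$.

\paragraph{The measure $\G$.}
We return to the original scaling, and by approximation assume that $f$ is smooth. The variable $\|g\|$ has density proportional to $y^{N-1}e^{-y^2/2}$ on $(0,\infty)$. Its potential has second derivative at least $1$, so its Poincar\'e constant is at most $1$. Split $\nabla f$ into its radial part $\nabla_{\mathrm{rad}}f$ and its tangential part $\nabla_{\mathrm{tan}}f$. Conditioning on $x$ gives
\[
 \Var_\G f\leq\big\langle\|\nabla_{\mathrm{rad}}f\|^2\big\rangle+\CP\int\big\|\E_\varrho[\varrho\,\nabla_{\mathrm{tan}}f(\varrho x)]\big\|^2\nu(dx).
\]
Since $\E\varrho^2=1$, the Cauchy--Schwarz inequality bounds the last integral by $\langle\|\nabla_{\mathrm{tan}}f\|^2\rangle$. This completes the proof.\qed

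\end{document}
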